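\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remint}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}

\title[Low-lying zeros of symmetric power $L$-functions]{Low-lying zeros of symmetric power $L$-functions in the level aspect, beyond the Weil range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enlarge the Fourier support for which the one-level density of the $r$-th symmetric power $L$-functions of holomorphic newforms of prime level is known to agree with the Katz--Sarnak prediction. For $r=2,3,4,5$ we obtain the radii $9/16$, $2/7$, $11/64$ and $11/95$. These results are unconditional and hold in every fixed even weight. They exceed the radius $4/(r(r+2))$ given by Weil's bound for Kloosterman sums.
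\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{The families and their one-level density}

Fix an even weight $\kappa\geq2$ and let $q$ be a large prime. Let $H_\kappa^*(q)$ be the set of primitive cusp forms of weight $\kappa$ for $\Gamma_0(q)$. Their Hecke eigenvalues $\lambda_f(n)$ are normalised so that $|\lambda_f(n)|\leq\tau(n)$. We use the harmonic average
\[
\E_q(X)=\sum_{f\in H_\kappa^*(q)}\omega_q(f)X(f),\qquad
\omega_q(f)=\frac{\Gamma(\kappa-1)}{(4\pi)^{\kappa-1}\langle f,f\rangle_q}.
\]

By the work of Newton \& Thorne \cite{NT}, the completed $L$-function $\Lambda(\sym^rf,s)$ is entire for every $r\geq1$ and satisfies the expected functional equation, with conductor $q^r$ (see \S\ref{sec_explicit}). Throughout, $\Phi$ is an even Schwartz function whose Fourier transform $\widehat\Phi$ is supported in $[-\nu,\nu]$. The \emph{one-level density} of $\sym^rf$ is
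\[
D_{1,q}[\Phi;r](f)=\sum_{\Lambda(\sym^rf,\rho)=0}\Phi\left(\frac{r\log q}{2\pi i}\Bigl(\rho-\frac12\Bigr)\right),
\]
where zeros are counted with multiplicity and are not assumed to lie on the critical line.

Ricotta \& Royer \cite{RR} identified the symmetry type of this family as symplectic for even $r$ and orthogonal for odd $r$. For $\nu\leq1$, the density conjecture of Katz \& Sarnak \cite{KS} then predicts that the average of $D_{1,q}[\Phi;r]$ tends to
\[
E[\Phi;r]=\widehat\Phi(0)+\frac{(-1)^{r+1}}{2}\Phi(0).
\]
Our aim is to prove this for $\nu$ as large as possible.

\subsection{Asymptotic expectation of the one-level density}

\begin{theoint}\label{thm_A}
Put
\[
\nu_2=\frac9{16},\qquad\nu_3=\frac27,\qquad\nu_4=\frac{11}{64},\qquad\nu_5=\frac{11}{95},\qquad
\nu_r=\frac4{r(r+2)}\quad(r\geq6).
\]
Let $r\geq2$, let $\kappa\geq2$ be even and let $\nu<\nu_r$. Then, as $q\to\infty$ through the primes,
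\[
\E_q\bigl(D_{1,q}[\Phi;r]\bigr)=E[\Phi;r]+O\left(\frac1{\log q}\right).
\]
\end{theoint}

\begin{remint}
Ricotta \& Royer \cite[Theorem B]{RR} obtain this limit for
\[
\nu<\nu_{1,\max}=\left(1-\frac1{2(\kappa-2\theta)}\right)\frac2{r^2},\qquad\theta=\frac7{64}.
\]
Weil's bound gives the range $\nu<4/(r(r+2))$, which we call the \emph{Weil range}. It is larger than theirs when $r\geq2$, and it is implicit in their computation of moments \cite[\S6]{RR}. The new content of Theorem~\ref{thm_A} therefore lies in the cases $2\leq r\leq5$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
r&\nu_{1,\max}&\text{Weil range}&\text{Theorem \ref{thm_A}}\\\hline
2&<1/2&1/2&9/16=0.5625\\
3&<2/9&4/15=0.2666\ldots&2/7=0.2857\ldots\\
4&<1/8&1/6=0.1666\ldots&11/64=0.1718\ldots\\
5&<2/25&4/35=0.1142\ldots&11/95=0.1157\ldots
\end{array}
\]
\end{remint}

\begin{remint}
The case $r=2$ was first studied by Iwaniec, Luo \& Sarnak \cite{ILS}. Fouvry, Kowalski \& Michel \cite[\S1]{FKM1} state, for the unweighted average, that one can take $\nu<1/2+\delta$ for some unspecified $\delta>0$. They note that this possibility was known to the authors of \cite{ILS}. Their estimate for smoothed sums of trace functions over primes saves at most $q^{1/24}$, whereas the radius $9/16$ requires a saving of $q^{1/8}$. For $r\geq3$ we know of no earlier result beyond the Weil range. We do not treat $r=1$, for which see \cite{DFS,CDFMS}.
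\end{remint}

\begin{remint}
Theorem~\ref{thm_A} falls far short of the density conjecture, which allows every $\nu$. It also misses two more modest targets: the radius $1$ for $r=2$, and an improvement of the Weil range for every $r$. We explain in \S\ref{sec_sketch} where the method stops.
\end{remint}

\subsection{Signed asymptotic expectation of the one-level density}

For odd $r$, let $\E_q^\pm(X)=2\sum\omega_q(f)X(f)$, the sum being over the forms $f$ for which $\Lambda(\sym^rf,s)$ has root number $\pm1$.

\begin{theoint}\label{thm_B}
Suppose that $r=3$ and $\nu<2/9$, or that $r\geq5$ is odd and $\nu<3/(r(r+2))$. Then, for every even $\kappa\geq2$ and either sign,
\[
\E_q^\pm\bigl(D_{1,q}[\Phi;r]\bigr)=E[\Phi;r]+O\left(\frac1{\log q}\right).
\]
\end{theoint}

\begin{remint}
The range in \cite[Theorem B]{RR} is $\nu<\min(\nu_{1,\max},3/(r(r+2)))$, and ours is $\nu<\max(2/r^2,3/(r(r+2)))$. This complement needs only standard tools: Weil's bound, the expansion of Kloosterman sums in Dirichlet characters used in \cite{ILS}, and the large sieve.
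\end{remint}

\subsection{Sketch of the proof}\label{sec_sketch}

The explicit formula and Petersson's formula lead to sums of $S(p^r,1;qc)$ over primes $p\asymp P\leq q^{r\nu}$. The essential range of $c$ is $c\ll C_0=P^{r/2}/q$. Weil's bound shows that these sums contribute at most about $(PC_0/q)^{1/2}$. Each Kloosterman sum is the product of a sum modulo $q$ and a sum modulo $c$. Of the second factor we use only its size and its periodicity in $p$.

For $r=3,4,5$ we prove a large sieve inequality for residue classes modulo $c$, twisted by the factor modulo $q$ (Proposition~\ref{prop_sieve}). It holds for arbitrary coefficients and consists of two bounds. The first, used for $r=3$, is a form of Heath-Brown's $q$-analogue of van der Corput's method \cite{HB1}; see \cite{BM,Ir} for its use with Kloosterman sums. It needs $P>C_0^2$, which fails for $r\geq4$. The second bound comes from the trace of the cube of a Gram matrix, and it remains non-trivial when $P>\max(C_0,q^{1/2})$.

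For $r=2$ we have $P>q$, and we must use the structure of the primes. As in \cite{FKM1}, Heath-Brown's identity produces bilinear sums and sums with two smooth variables. We estimate both on average over $c$. In the sums with two smooth variables, Poisson summation produces the Legendre symbol of $t^2-4k^2=(t-2k)(t+2k)$, a factorisation already exploited by Iwaniec \& Michel \cite{IM}. It reduces the problem to short character sums centred at Farey points, to which we apply Shao's mean value form of the Burgess bound \cite{Sh}.

For $r\geq6$, one has $C_0>P$ beyond the Weil range. Periodicity modulo $c$ then carries no information, so the method gives nothing. For $r=2$, our bilinear estimates stop at products of nine variables of size $q^{1/8}$.

\subsection{Organisation of the paper}

Section~\ref{sec_auto} reduces both theorems to sums of Kloosterman sums. Section~\ref{sec_tech} contains the estimates for exponential and character sums. The theorems are proved in section~\ref{sec_linear}. Classical tools are listed in appendix~\ref{sec_tools}.

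\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$ and $\widehat W(\xi)=\int W(x)e(-x\xi)\,dx$. The letter $p$ denotes a prime, and $c\sim C$ means $C\leq c<2C$. A star on a sum restricts it to reduced residues or to primitive characters. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $r$, $\kappa$, $\nu$, $\Phi$ and $\eps$. A quantity is \emph{negligible} if it is $O(q^{-\delta})$ for some $\delta>0$. We fix a smooth compactly supported function $V\geq0$ equal to $1$ on $[-1,1]$.

\section{Automorphic background}\label{sec_auto}

\subsection{Symmetric powers and the explicit formula}\label{sec_explicit}

A form $f\in H_\kappa^*(q)$ is special at $q$, so it has no complex multiplication. By \cite{NT}, $\sym^rf$ is therefore a cuspidal automorphic representation of $GL_{r+1}$. Its local factors, conductor and root number are computed in \cite{CM}. For odd $r$ the root number is $\epsilon(\kappa,r)\epsilon_f$, where
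\[
\epsilon_f=-\sqrt q\,\lambda_f(q)=\pm1
\]
and $\epsilon(\kappa,r)=\pm1$ does not depend on $f$. Thus the hypothesis $\mathrm{Nice}(r,f)$ of \cite{RR} holds, and the explicit formula of \cite[\S3.2]{RR} is unconditional. It states that, uniformly in $f$,
\begin{multline}\label{eq_explicit}
D_{1,q}[\Phi;r](f)=E[\Phi;r]-\frac2{r\log q}\sum_{p\neq q}\lambda_f(p^r)\frac{\log p}{\sqrt p}\,\widehat\Phi\Bigl(\frac{\log p}{r\log q}\Bigr)\\
-\frac2{r\log q}\sum_{j=1}^r(-1)^{r-j}\sum_{p\neq q}\lambda_f(p^{2j})\frac{\log p}{p}\,\widehat\Phi\Bigl(\frac{2\log p}{r\log q}\Bigr)+O\Bigl(\frac1{\log q}\Bigr).
\end{multline}

\subsection{Trace formulas}

Let $q\nmid n$ and $m\in\{1,q\}$. Petersson's formula for newforms \cite[Proposition 2.8]{ILS}, with Deligne's bound applied to the forms of level one, gives
\[
\E_q\bigl(\lambda_f(n)\lambda_f(m)\bigr)=\delta_{m,n}+2\pi i^\kappa\sum_{c\geq1}\frac{S(n,m;qc)}{qc}J_{\kappa-1}\Bigl(\frac{4\pi\sqrt{mn}}{qc}\Bigr)+O\Bigl(\frac{\tau(n)}{qm}\Bigr).
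\]
Using \eqref{eq_degenerate} when $m=q$, we get
\begin{equation}\label{eq_trace}
\E_q(\lambda_f(n))=\delta_{n,1}+A(n)+O\Bigl(\frac{\tau(n)}q\Bigr),\qquad
\E_q(\epsilon_f\lambda_f(n))=A^*(n)+O\Bigl(\frac{\tau(n)}q\Bigr),
\end{equation}
where
\begin{align*}
A(n)&=2\pi i^\kappa\sum_{c\geq1}\frac{S(n,1;qc)}{qc}J_{\kappa-1}\Bigl(\frac{4\pi\sqrt n}{qc}\Bigr),\\
A^*(n)&=2\pi i^\kappa\sum_{q\nmid c}\frac{S(n\bar q,1;c)}{c\sqrt q}J_{\kappa-1}\Bigl(\frac{4\pi\sqrt n}{c\sqrt q}\Bigr).
\end{align*}
The bounds \eqref{eq_weil} and \eqref{eq_bessel} imply
\begin{equation}\label{eq_trivial}
A(n)\ll n^{1/4+\eps}q^{-1},\qquad A^*(n)\ll n^{1/4+\eps}q^{-3/4}.
\end{equation}

\subsection{The Weil range}

Define
\[
\Sigma=\sum_{p\neq q}A(p^r)\frac{\log p}{\sqrt p}\,\widehat\Phi\Bigl(\frac{\log p}{r\log q}\Bigr),
\]
and define $\Sigma^*$ in the same way with $A^*$ in place of $A$.

\begin{lemma}\label{lem_reduction}
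Let $r\geq2$. Then
\begin{align*}
\E_q\bigl(D_{1,q}[\Phi;r]\bigr)&=E[\Phi;r]+O\Bigl(\frac{1+|\Sigma|}{\log q}\Bigr)&&\text{if }\nu<4/r^2,\\
\E_q\bigl(\epsilon_fD_{1,q}[\Phi;r]\bigr)&\ll\frac{1+|\Sigma^*|}{\log q}&&\text{if }\nu<3/r^2.
\end{align*}
Moreover $\Sigma$ is negligible if $\nu<4/(r(r+2))$, and $\Sigma^*$ is negligible if $\nu<3/(r(r+2))$.
\end{lemma}

\begin{proof}
Average \eqref{eq_explicit} by means of \eqref{eq_trace}. Taking $n=1$ shows that $\E_q(1)-1$ and $\E_q(\epsilon_f)$ are negligible. The error terms of \eqref{eq_trace} contribute $O(q^{r\nu/2-1+\eps})$. By \eqref{eq_trivial}, the sums involving $p^{2j}$ contribute $O(q^{r^2\nu/4-1+\eps})$ in the first case and $O(q^{r^2\nu/4-3/4+\eps})$ in the second. Finally, \eqref{eq_trivial} gives
\[
\Sigma\ll q^{r(r+2)\nu/4-1+\eps},\qquad\Sigma^*\ll q^{r(r+2)\nu/4-3/4+\eps}.\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm_A} for $r\geq6$.

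\section{Main technical ingredients}\label{sec_tech}

Put $\Kl(x)=q^{-1/2}S(x,1;q)$. This function is real and bounded by $2$. For $q\nmid c$ we write
\[
K_c(n)=\Kl(n^r\bar c^{\,2}),
\]
the inverse being taken modulo $q$. In this section $1\leq C\leq q^{1/2}$, so distinct integers $c\sim C$ have distinct non-zero squares modulo $q$.

A \emph{periodic family} is a family of functions $G_c\colon\Z\to\mathbb C$, for $c\sim C$, such that $G_c$ has period $c$, $|G_c|\leq1$, and $G_c(n)=0$ when $(n,c)>1$.

\subsection{Sums of products of Kloosterman sums}

The following lemma is an instance of the theory of Deligne and Katz, in the form described in \cite{FKM2}.

\begin{lemma}\label{lem_products}
Let $(s_i,k_i)\in\F_q^\times\times\F_q$ for $1\leq i\leq j$, and suppose that one of these pairs occurs exactly once. Put $F(x)=\prod_i\Kl(s_i(x+k_i)^r)$. Then, for every integer $h$,
\begin{equation}\label{eq_complete}
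\widetilde F(h):=\sum_{x\bmod q}F(x)e(hx/q)\ll_{r,j}q^{1/2}.
\end{equation}
Moreover, for every interval $I$ and every real $\beta$,
\begin{equation}\label{eq_incomplete}
\sum_{n\in I}F(n)e(n\beta)\ll_{r,j}\bigl(1+|I|/q\bigr)q^{1/2}\log q.
\end{equation}
\end{lemma}

\begin{proof}
By \cite{Ka1}, $-\Kl$ is the trace function of a self-dual lisse sheaf $\mathcal K$ of rank $2$ on $\mathbb G_m$, pure of weight $0$. Its geometric monodromy group is $SL_2$, its local monodromy at $0$ is unipotent and non-trivial, and its Swan conductor at $\infty$ is $1$. For $s\neq s'$, the sheaf $[\times s]^*\mathcal K\oplus[\times s']^*\mathcal K$ has geometric monodromy group $SL_2\times SL_2$ \cite[\S2]{FKM2}.

Let $\mathcal F_{s,k}$ be the pullback of $\mathcal K$ by $x\mapsto s(x+k)^r$. Its conductor is $O_r(1)$. A non-constant pullback replaces a monodromy group by a closed subgroup of finite index, so it does not change a connected one. Hence $\mathcal F_{s,k}$ has group $SL_2$, and for $s\neq s'$ the sheaves $\mathcal F_{s,k}$ and $\mathcal F_{s',k}$ are not geometrically isomorphic up to a twist of rank one. The same is true of $\mathcal F_{s,k}$ and $\mathcal F_{s',k'}$ for $k\neq k'$ and any $s,s'$, because $\operatorname{End}(\mathcal F_{s,k})$ is ramified at $-k$ and $\operatorname{End}(\mathcal F_{s',k'})$ is not.

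By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka2}, the direct sum of the distinct sheaves among the $\mathcal F_{s_i,k_i}$ has as geometric monodromy group the full product of the groups $SL_2$. This remains true on a finite cover that trivialises the Artin--Schreier sheaf $\mathcal L$ attached to $e(hx/q)$. On that cover, the element $-1$ of the factor which occurs once acts by $-1$ on $\mathcal L\otimes\bigotimes_i\mathcal F_{s_i,k_i}$. This sheaf therefore has no geometric coinvariants, and its $H_c^2$ vanishes. Deligne's theorem \cite[Proposition 1.1]{FKM2} gives \eqref{eq_complete}, the points $x=-k_i$ contributing $O_j(1)$.

If $|I|\leq q$, Fourier inversion bounds the sum in \eqref{eq_incomplete} by a constant times
\[
q^{-1/2}\sum_{h\bmod q}\min\bigl(q,\|\beta-h/q\|^{-1}\bigr)\ll q^{1/2}\log q.
\]
Longer intervals are cut into pieces of length at most $q$.
\end{proof}

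\subsection{A large sieve inequality twisted by Kloosterman sums}

\begin{proposition}\label{prop_sieve}
Let $1\leq X\leq q$. For any complex numbers $\alpha_n$,
\[
\sum_{c\sim C}\ \sum_{a\bmod c}\Biggl|\sum_{\substack{1\leq n\leq X\\n\equiv a\bmod c}}\alpha_nK_c(n)\Biggr|^2\ll q^\eps\min(\Delta_1,\Delta_2)\sum_n|\alpha_n|^2,
\]
where
\[
\Delta_1=\frac XC+X^{1/2}\bigl(C+q^{1/4}\bigr),\qquad
\Delta_2=C+\frac X{C^{1/3}}+X^{2/3}q^{1/6}.
\]
\end{proposition}

\begin{proof}
Let $\mathsf T$ be the real matrix with rows $n\leq X$, columns $(c,a)$ and entries $K_c(n)\mathbf 1_{n\equiv a\bmod c}$. We must bound $\|\mathsf T\|^2=\|\mathsf T^t\mathsf T\|=\|\mathsf T\mathsf T^t\|$.

\emph{The first bound.} The entries of $\mathsf T^t\mathsf T$ with $c=c'$ form a diagonal matrix of norm $O(1+X/C)$. The sum of the squares of the other entries is
\[
\sum_{c\neq c'}\ \sum_{\substack{n,n'\leq X\\n\equiv n'\bmod[c,c']}}K_c(n)K_{c'}(n)K_c(n')K_{c'}(n').
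\]
The terms with $n=n'$ give $O(C^2X)$. If $n'=n+k$ with $0<|k|<X$, there are at most $\tau(|k|)^2$ pairs $(c,c')$. For each of them the sum over $n$ is $O(q^{1/2}\log q)$, by Lemma~\ref{lem_products}. The total is $O(C^2X+Xq^{1/2+\eps})$. Since the operator norm is at most the Hilbert--Schmidt norm, $\|\mathsf T\|^2\ll q^\eps\Delta_1$.

\emph{The second bound.} Write $\mathsf T\mathsf T^t=\mathsf D+\mathsf A$, where $\mathsf D$ is the diagonal part. The entries of $\mathsf D$ lie in $[0,8C]$, and
\[
\mathsf A(n,n')=\sum_{\substack{c\sim C\\c\mid n-n'}}K_c(n)K_c(n')\ll q^\eps\qquad(n\neq n').
\]
In particular $\tr\mathsf A^2\ll q^\eps X^2$.

To estimate $\tr\mathsf A^3$, write the three indices as $n+k_1$, $n+k_2$, $n+k_3$ with $k_1=0$. They are distinct, hence distinct modulo $q$. We obtain
\[
\tr\mathsf A^3=\sum_{k_2,k_3}\ \sum_{\substack{c_1,c_2,c_3\sim C\\c_1\mid k_2-k_3,\ c_2\mid k_3,\ c_3\mid k_2}}\ \sum_n\ \prod_{i\neq j}K_{c_j}(n+k_i).
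\]
Here $k_2$ and $k_3$ are distinct, non-zero and smaller than $X$ in absolute value, and $n$ runs over an interval of length at most $X$. There are $O(q^\eps X^2)$ choices for the $k_i$ and the $c_j$.

If the $c_j$ are not all equal, then for some $i$ the two factors at $n+k_i$ have different values of $c_j$. Lemma~\ref{lem_products} then bounds the sum over $n$ by $O(q^{1/2}\log q)$. There are $O(X^2/C)$ choices with $c_1=c_2=c_3$, and for these we bound the sum over $n$ by $O(X)$. Therefore
\[
\tr\mathsf A^3\ll X^2q^{1/2+\eps}+X^3/C.
\]

Since $\mathsf T\mathsf T^t$ is positive semidefinite, all eigenvalues $\mu_i$ of $\mathsf A$ satisfy $\mu_i\geq-8C$. The largest one, $\mu_1$, is non-negative because $\tr\mathsf A=0$. Hence
\[
\mu_1^3\leq\sum_i\mu_i^2(\mu_i+8C)=\tr\mathsf A^3+8C\tr\mathsf A^2\ll X^2q^{1/2+\eps}+X^3/C,
\]
where we used $C\leq q^{1/2}$. We conclude that $\|\mathsf T\|^2\leq8C+\mu_1\ll q^\eps\Delta_2$.
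\end{proof}

\subsection{Bilinear sums on average over the modulus}

Here $r=2$. We put $K(x)=\Kl(x^2)$, so that $K_c(n)=K(n\bar c)$.

\begin{proposition}\label{prop_bilinear}
Let $M\geq1$ and $1\leq N\leq q^{2/5}$. Let $|a_m|\leq1$, $|b_n|\leq1$, and let $(G_c)$ be a periodic family. Put
\[
B=\sum_{c\sim C}\sum_{m\leq M}\sum_{n\leq N}a_mb_nK(mn\bar c)G_c(mn).
\]
Then
\begin{equation}\label{eq_IIa}
\frac{|B|^2}{qMNC}\ll q^\eps\left(\frac Mq+\Bigl(1+\frac Mq\Bigr)\frac{NC^2}{q^{1/2}}\right).
\end{equation}
If $M\leq q$, then also
\begin{equation}\label{eq_IIb}
\frac{|B|^2}{qMNC}\ll q^\eps\left(\frac{MC}q+\frac{NC}{q^{1/2}}+\frac{NM^{1/2}C^{3/2}}q\right).
\end{equation}
\end{proposition}

\begin{proof}
Cauchy's inequality in $m$ gives
\[
|B|^2\leq M\sum_{c_1,c_2}\sum_{n_1,n_2}\Bigl|\sum_{m\leq M}K(mn_1\bar c_1)K(mn_2\bar c_2)G_{c_1}(mn_1)\overline{G_{c_2}(mn_2)}\Bigr|.
\]
Since $n_ic_j<q/2$, the congruence $n_1c_2\equiv\pm n_2c_1\pmod q$ forces $n_1c_2=n_2c_1$. This holds for $O(q^\eps NC)$ quadruples, each contributing $O(M)$.

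For the other quadruples, expand $m\mapsto G_{c_1}(mn_1)\overline{G_{c_2}(mn_2)}$ in additive characters modulo $c_1c_2$. By Parseval's identity and Cauchy's inequality, the coefficients have $\ell^1$-norm at most $2C$. By \eqref{eq_incomplete}, the sum over $m$ is then $\ll C(1+M/q)q^{1/2}\log q$. This proves \eqref{eq_IIa}.

For \eqref{eq_IIb}, put $H=M/C$ and apply Cauchy's inequality in both $m$ and $c$:
\[
|B|^2\ll MC\sum_{c\sim C}\sum_{m\in\Z}V\Bigl(\frac m{cH}\Bigr)\Bigl|\sum_{n\leq N}b_nK(mn\bar c)G_c(mn)\Bigr|^2.
\]
After opening the square, the terms with $n_1=n_2$ contribute $O(M^2NC^2)$ to $|B|^2$.

Fix $n_1\neq n_2$ and put $F(x)=K(n_1x)K(n_2x)$. The factors $G_c$ are constant on each class $m\equiv a\bmod c$. Poisson summation modulo $qc$, with residues written as $cx+qy$, gives
\[
\sum_{m\equiv a\bmod c}V\Bigl(\frac m{cH}\Bigr)F(m\bar c)=g\Bigl(\frac{a\bar q}c\Bigr),\qquad
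g(\beta)=\frac Hq\sum_{h\in\Z}\widehat V\Bigl(\frac{hH}q\Bigr)\widetilde F(h)e(h\beta).
\]
The function $g$ does not depend on $c$. Cut the sum over $h$ into blocks of length $q/H\geq1$. The large sieve \eqref{eq_ls}, the bound \eqref{eq_complete} and the decay of $\widehat V$ give
\[
\sum_{d\leq Q}\ \sideset{}{^*}\sum_{b\bmod d}|g(b/d)|^2\ll\Bigl(Q^2+\frac qH\Bigr)H=Q^2H+q.
\]
A reduced fraction with denominator $d$ is of the form $a\bar q/c$ modulo $1$ for at most $2C/d$ pairs $(c,a)$. Splitting $d$ dyadically and using Cauchy's inequality, we get
\[
\sum_{c\sim C}\sum_{a\bmod c}\Bigl|g\Bigl(\frac{a\bar q}c\Bigr)\Bigr|\ll C(C^2H+q)^{1/2}\log q.
\]
Hence $|B|^2\ll M^2NC^2+MN^2C^2(MC+q)^{1/2}\log q$, which gives \eqref{eq_IIb}.
\end{proof}

\subsection{Quadratic character sums at Farey points}

Let $\chi$ be the Legendre symbol modulo $q$, and put
\[
S^\sharp(x;H)=\max_{h\leq H}\Bigl|\sum_{x<n\leq x+h}\chi(n)\Bigr|.
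\]
We use the following case of Shao's theorem \cite[Theorem 1.1]{Sh}. Let $H$ be an integer with $q^{1/4}\leq H\leq q$. Let $0\leq x_1<\dots<x_J<q$ be integers with $x_{j+1}-x_j\geq H$. Then
\begin{equation}\label{eq_shao}
\sum_{j\leq J}S^\sharp(x_j;H)^4\ll q^{3/4+\eps}H^2.
\end{equation}

\begin{lemma}\label{lem_farey}
Let $1\leq Y\leq q^{3/4}$ and put $\Psi(\beta)=\sum_{u\in\Z}\chi(u)V(u/Y)e(u\beta)$. For all $Q\geq1$ and $\xi\in\R$,
\[
\sum_{d\leq Q}\ \sideset{}{^*}\sum_{b\bmod d}\Bigl|\Psi\Bigl(\xi+\frac bd\Bigr)\Bigr|^2\ll q^\eps Y\bigl(Q^2+Qq^{3/8}\bigr).
\]
\end{lemma}

\begin{proof}
The large sieve gives the bound $O(Y(Q^2+Y))$, which suffices if $Y\leq\max(Q^2,q^{3/8})$. Otherwise put $H=\lceil q/Y\rceil$, so that $q^{1/4}\leq H\leq q$. Poisson summation gives
\[
|\Psi(\beta)|=\frac Y{\sqrt q}\Bigl|\sum_{n\in\Z}\chi(n)\widehat V\Bigl(\frac{Y(n-q\beta)}q\Bigr)\Bigr|.
\]
By partial summation on blocks of length $H$,
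\[
\Psi(\beta)\ll\frac Y{\sqrt q}\sum_{i\in\Z}\frac{S^\sharp(\lfloor q\beta\rfloor+iH;H)}{(1+|i|)^2}.
\]
As $\beta$ runs over the points $\xi+b/d$, the numbers $q\beta$ are separated modulo $q$ by at least $q/Q^2>q/Y$. For each $i$, the integers $\lfloor q\beta\rfloor+iH$, reduced modulo $q$, thus split into $O(1)$ families to which \eqref{eq_shao} applies. Minkowski's inequality yields
\[
\sum_\beta|\Psi(\beta)|^4\ll\frac{Y^4}{q^2}\,q^{3/4+\eps}H^2\ll q^{3/4+\eps}Y^2.
\]
There are at most $Q^2$ points $\beta$, and the lemma follows from Cauchy's inequality.
\end{proof}

\section{Linear statistics beyond the Weil range}\label{sec_linear}

\subsection{A common reduction}

Let $2\leq r\leq5$ and $\nu<\nu_r$. Since $\nu_r<4/r^2$, Lemma~\ref{lem_reduction} reduces Theorem~\ref{thm_A} to showing that $\Sigma$ is negligible.

A smooth dyadic partition of unity splits $\Sigma$ into $O(\log q)$ sums $P^{-1/2}\sum_n\alpha_nA(n^r)$ with $1\leq P\leq2q^{r\nu}$. Here
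\begin{equation}\label{eq_alpha}
\alpha_n=\begin{cases}w(n/P)\log n&\text{if $n$ is a prime other than $q$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
and $w$ is smooth, supported in $[1/2,2]$, with $w^{(j)}\ll_j1$.

By \eqref{eq_weil} and \eqref{eq_bessel}, the terms of $A(n^r)$ with $c>q^{1/2}$ contribute $O(P^{(r+1)/2}q^{-7/4+\eps})$. This is negligible, because $r(r+1)\nu_r$ takes the values $\frac{27}8$, $\frac{24}7$, $\frac{55}{16}$, $\frac{66}{19}$, all smaller than $\frac72$. The terms with $c<2q^{1/2}$ in which the prime $n$ divides $c$ contribute $O(q^{-1/4+\eps})$.

For the remaining terms we split $c$ dyadically and use \eqref{eq_crt} in the form
\[
S(n^r,1;qc)=q^{1/2}K_c(n)\,S(n^r\bar q^{\,2},1;c).
\]
The last factor has period $c$ in $n$ and is $O(c^{1/2}q^\eps)$. It therefore suffices to prove that
\[
\B(\alpha)=\frac1{\sqrt{qPC}}\sum_{c\sim C}\sum_n\alpha_nK_c(n)G_c(n)J_{\kappa-1}\Bigl(\frac{4\pi n^{r/2}}{qc}\Bigr)
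\]
is negligible, uniformly in $P$, in $1\leq C\leq q^{1/2}$ and in the periodic family $(G_c)$.

We use the notation $\B(\alpha)$ for any sequence supported on $n\asymp P$. Let $\B_0(\alpha)$ be the same sum without the Bessel function, and put
\[
C_0=P^{r/2}/q.
\]
Lemma~\ref{lem_mellin}, with $Z=C_0/C$ and $y=(n/P)^{r/2}C/c$, gives
\begin{equation}\label{eq_separate}
|\B(\alpha)|^2\ll\min(1,C_0/C)^2\sup\bigl|\B_0\bigl((\alpha_nn^{it})_n\bigr)\bigr|^2,
\end{equation}
where the supremum is over $t\in\R$ and over all periodic families. Note that
\begin{equation}\label{eq_rule}
\min(1,C_0/C)^2\,C^a\leq C_0^a\qquad(0\leq a\leq2).
\end{equation}
Thus a bound for $|\B_0|^2$ in which $C$ occurs with exponents in $[0,2]$ gives the same bound for $|\B|^2$, with $C_0$ in place of $C$.

\subsection{The third, fourth and fifth symmetric powers}

Here $2P\leq q$. Split $n$ into classes $a$ modulo $c$ and apply Cauchy's inequality over the $O(C^2)$ pairs $(c,a)$. Proposition~\ref{prop_sieve} with $X=2P$ gives $|\B_0|^2\ll q^{\eps-1}C\min(\Delta_1,\Delta_2)$. By \eqref{eq_separate} and \eqref{eq_rule},
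\begin{align}
|\B(\alpha)|^2&\ll q^{\eps-1}\bigl(P+P^{1/2}C_0^2+P^{1/2}q^{1/4}C_0\bigr),\label{eq_first}\\
|\B(\alpha)|^2&\ll q^{\eps-1}\bigl(C_0^2+PC_0^{2/3}+P^{2/3}q^{1/6}C_0\bigr).\label{eq_second}
\end{align}

For $r=3$, the bound \eqref{eq_first} reads
\[
|\B(\alpha)|^2\ll q^\eps\left(\frac Pq+\frac{P^{7/2}}{q^3}+\frac{P^2}{q^{7/4}}\right).
\]
This is negligible when $3\nu<6/7$.

For $r=4$ and $r=5$, the bound \eqref{eq_second} reads
\[
|\B(\alpha)|^2\ll q^\eps\left(\frac{P^r}{q^3}+\Bigl(\frac{P^{r+3}}{q^5}\Bigr)^{1/3}+\Bigl(\frac{P^{3r+4}}{q^{11}}\Bigr)^{1/6}\right).
\]
For these two values of $r$ we have $\frac{11}{3r+4}<\min\bigl(\frac3r,\frac5{r+3}\bigr)$. The bound is therefore negligible when $r\nu<11/(3r+4)$. This proves Theorem~\ref{thm_A} for $r=3,4,5$.

\subsection{The symmetric square}

Now $r=2$ and $\nu<9/16$. Fix $0<\eta<1/100$ such that, for large $q$,
\[
P\leq q^{9/8-\eta},\qquad C_0=P/q\leq q^{1/8-\eta}.
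\]

\subsubsection{Sums with two smooth variables}

\begin{proposition}\label{prop_smooth}
Let $L,M,N\geq1$ satisfy $LMN\asymp P$ and $\max(LN,qC/M)\leq q^{7/10}$. Let $|\gamma_l|\leq1$ be supported on $l\asymp L$, and let $W_1,W_2$ be smooth and supported in $[1/2,2]$. If
\[
\alpha_k=\sum_{lmn=k}\gamma_lW_1(m/M)W_2(n/N),
\]
then
\[
\B(\alpha)\ll q^\eps\,\frac{P^{1/2}}q\bigl(LC+q^{3/8}\bigr).
\]
The dependence on the weights is through a factor $\|W_1\|_{C^j}\|W_2\|_{C^j}$, where $j$ depends only on $\eps$.
\end{proposition}

\begin{proof}
Put $U=LN$, $T=qC/M$ and $Z=C_0/C\asymp U/T$. Only the pairs with $(l,c)=1$ contribute, since $G_c(lmn)$ vanishes otherwise.

\emph{Step 1: removing the Bessel function.} If $Z>1$, we insert the integral representation in \eqref{eq_integral}. If $Z\leq1$, we first apply the recurrence in \eqref{eq_integral}. It produces a factor $O(Z)\frac lL\frac mM\frac nN\frac Cc$, and we absorb the four ratios into $\gamma_l$, $W_1$, $W_2$ and $G_c$. In both cases it suffices to bound $\min(1,Z)|\B'|$ uniformly for $|\vartheta|\leq2$, where $\B'$ is $\B(\alpha)$ with $e(\vartheta lmn/(qc))$ in place of the Bessel function.

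\emph{Step 2: Poisson summation.} For $q\nmid k$, opening the Kloosterman sum and evaluating two quadratic Gauss sums gives
\[
\sum_{x\bmod q}K(kx)e(tx/q)=q^{1/2}\chi(t^2-4k^2).
\]
We apply this with $k=ln<q$. Poisson summation in $m$ modulo $qc$, with residues written as $cx+qy$, gives
\begin{multline*}
\sum_mW_1\Bigl(\frac mM\Bigr)e\Bigl(\frac{\vartheta km}{qc}\Bigr)K(km\bar c)G_c(km)\\
=\frac M{\sqrt{qc}}\sum_{t\in\Z}\widehat W_1\Bigl(\frac{M(t-\vartheta k)}{qc}\Bigr)\chi(t^2-4k^2)\varrho_c(t,k),
\end{multline*}
where
\[
\varrho_c(t,k)=c^{-1/2}\sum_{y\bmod c}G_c(qky)e(ty/c).
\]
The function $\varrho_c$ is defined on $\Z^2$ and has period $c$ in each variable. By Parseval's identity,
\begin{equation}\label{eq_rho}
\sum_{t\bmod c}|\varrho_c(t,k)|^2\leq c.
\end{equation}

\emph{Step 3: separating the variables.} Put $u=t-2ln$ and $v=t+2ln$, so that $\chi(t^2-4k^2)=\chi(u)\chi(v)$. Let $Y=q^\eps\max(T,U)\leq q^{3/4}$. By the decay of $\widehat W_1$, we may insert the factor $V(u/Y)V(v/Y)$ at the cost of an error $O(q^{-10})$ in $\B'$. Next, write
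\begin{align*}
\widehat W_1\Bigl(\frac{M(t-\vartheta k)}{qc}\Bigr)&=\int\frac{qc}MW_1\Bigl(\frac{qc\xi_1}M\Bigr)e\bigl(-\xi_1(t-\vartheta k)\bigr)\,d\xi_1,\\
W_2\Bigl(\frac nN\Bigr)&=\int lN\,\widehat W_2(lN\xi_2)e(\xi_2k)\,d\xi_2.
\end{align*}
The two densities are $O(T\mathbf 1_{|\xi_1|\leq2/T})$ and $O(U(1+U|\xi_2|)^{-2})$. These majorants have bounded integrals and do not depend on $c$ or $l$. Also $t=(u+v)/2$ and $k=(v-u)/4$. It follows that
\begin{equation}\label{eq_R}
\B'\ll q^{-10}+\frac1{T\sqrt P}\sup_{\xi,\xi'\in\R}\ \sum_{\substack{c\sim C,\ l\asymp L\\(c,l)=1}}|R(c,l)|,
\end{equation}
where
\[
R(c,l)=\sum_{t,n\in\Z}\varrho_c(t,ln)\phi_\xi(u)\phi_{\xi'}(v),\qquad\phi_\xi(u)=\chi(u)V(u/Y)e(\xi u).
\]

\emph{Step 4: removing $\varrho_c$.} As $(t,n)$ runs over $\Z^2$, the pair $(u,v)$ runs over the pairs of integers with $u\equiv v\bmod4l$. The classes of $u$ and $v$ modulo $4lc$ determine those of $t$ and $n$ modulo $c$. Hence $R(c,l)$ is a bilinear form in the vectors $\mathbf x_\xi$ and $\mathbf x_{\xi'}$, where
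\[
\mathbf x_\xi(a)=\sum_{u\equiv a\bmod4lc}\phi_\xi(u)\qquad(a\bmod4lc).
\]
Its matrix is block diagonal, with one block for each class $u_0$ modulo $4l$. In that block, write $u\equiv u_0+4li$ and $v\equiv u_0+4l(i+n)$, with $i$ and $n$ modulo $c$. The corresponding entry is $\varrho_c(u_0+2ln+4li,ln)$.

Since $(4l,c)\leq4$, the bound \eqref{eq_rho} shows that each block has Hilbert--Schmidt norm at most $2c$. Therefore $|R(c,l)|\leq c(\|\mathbf x_\xi\|^2+\|\mathbf x_{\xi'}\|^2)$. With $\Psi$ as in Lemma~\ref{lem_farey}, Parseval's identity gives
\[
c\|\mathbf x_\xi\|^2=\frac1{4l}\sum_{z\bmod4lc}\Bigl|\Psi\Bigl(\xi+\frac z{4lc}\Bigr)\Bigr|^2.
\]

\emph{Step 5: summing over $c$ and $l$.} A reduced fraction with denominator $d$ occurs among the $z/(4lc)$ only if $d\mid4lc$. This forces $d\ll LC$, and it happens for $O(q^\eps LC/d)$ pairs $(c,l)$. Splitting $d$ dyadically and applying Lemma~\ref{lem_farey}, we get
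\[
\sum_{c,l}|R(c,l)|\ll q^\eps\max_{1\leq Q\ll LC}\frac CQ\,Y\bigl(Q^2+Qq^{3/8}\bigr)\ll q^\eps CY\bigl(LC+q^{3/8}\bigr).
\]
Insert this in \eqref{eq_R}. The proposition follows, because
\[
\min(1,Z)\frac{CY}T\ll q^\eps\min(1,Z)\max(1,Z)\,C=q^\eps C_0=q^\eps\frac Pq.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm_A} for $r=2$}

Let $\alpha$ be the sequence \eqref{eq_alpha}. We first dispose of large $C$. The bound \eqref{eq_IIa} with $N=1$ and $M=2P$, together with \eqref{eq_separate}, gives
\[
|\B(\alpha)|^2\ll q^\eps\left(\frac{C_0^3}{C^2}+\frac{(1+C_0)C_0^2}{q^{1/2}}\right).
\]
The second term is negligible, so we may assume that
\begin{equation}\label{eq_smallC}
C^2\leq q^\eta C_0^3.
\end{equation}
In particular $C\leq q^{3/16}$ and, since $C\geq1$, $P\geq q^{1-\eta/3}$.

Replacing $\alpha_n$ by $\Lambda(n)w(n/P)$ changes $O(P^{1/2})$ terms, at a negligible cost $O(q^\eps(C/q)^{1/2})$. Apply Heath-Brown's identity \eqref{eq_hb} with $z=(2P)^{1/10}$, and a smooth dyadic partition of unity in each variable. We obtain $O(q^\eps)$ sums in at most $20$ variables, whose sizes $N_i\geq1$ satisfy $\prod_iN_i\asymp P$. Since $2z<q^{1/8}$, every variable of size at least $q^{1/8}$ carries a smooth weight.

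We remove the factor $w(n/P)$ by Mellin inversion. This twists each variable by a power $n_i^{it}$. The twist costs a power of $1+|t|$ in Proposition~\ref{prop_smooth}, which is absorbed by the decay of the Mellin transform of $w$. There are now three cases.

\emph{First case: some subproduct $N$ of the $N_i$ lies in $[q^{1/8},q^{1/4}]$.} Group the variables into a bilinear sum with lengths $\asymp N$ and $M\asymp qC_0/N$, and with coefficients $O(q^\eps)$. By \eqref{eq_IIa}, \eqref{eq_separate} and \eqref{eq_rule},
\[
|\B|^2\ll q^\eps\left(\frac{C_0}N+\frac{NC_0^2}{q^{1/2}}\right)\ll q^{-\eta+\eps}.
\]

\emph{Second case: some subproduct $N$ lies in $[q^{1/4},q^{3/8}]$.} In the same way, \eqref{eq_IIb} gives
\[
|\B|^2\ll q^\eps\left(\frac{C_0^2}N+\frac{NC_0}{q^{1/2}}+\frac{N^{1/2}C_0^2}{q^{1/2}}\right)\ll q^{-\eta+\eps}.
\]

\emph{Third case: no subproduct lies in $[q^{1/8},q^{3/8}]$.} Let $L$ be the product of those $N_i$ which are smaller than $q^{1/8}$. Then $L<q^{1/8}$, since otherwise a partial product would lie in $[q^{1/8},q^{1/4}]$. The other $N_i$ exceed $q^{3/8}$ and carry smooth weights. There are one or two of them, because $q^{1-\eta/3}\leq P\leq q^{9/8-\eta}$.

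The sum thus has the shape considered in Proposition~\ref{prop_smooth}, with $M\geq N$. (If there is only one large variable, take $N=1$ and $W_2(1)=1$.) We have $M\gg(P/L)^{1/2}$, so by \eqref{eq_smallC}
\[
LN\ll(PL)^{1/2}\leq q^{5/8},\qquad
\frac{qC}M\ll\frac{q^{9/16}C}{C_0^{1/2}}\leq q^{9/16+\eta/2}C_0\leq q^{11/16}.
\]
The proposition therefore applies, and gives
\[
\B\ll q^{-7/16+\eps}\bigl(q^{5/16}+q^{3/8}\bigr)\ll q^{-1/16+\eps}.
\]

In all three cases the sum is negligible. This completes the proof of Theorem~\ref{thm_A}.\qed

\subsection{The signed expectation}

We prove Theorem~\ref{thm_B}. For odd $r$,
\[
\E_q^\pm(X)=\E_q(X)\pm\epsilon(\kappa,r)\E_q(\epsilon_fX).
\]
The ranges in Theorem~\ref{thm_B} are contained in $\nu<\min(\nu_r,3/r^2)$. By Theorem~\ref{thm_A} and Lemma~\ref{lem_reduction}, it only remains to show that $\Sigma^*$ is negligible when $r=3$ and $\nu<2/9$.

Take $\alpha$ as in \eqref{eq_alpha}, with $P\leq2q^{3\nu}$, and put $C_1=P^{3/2}q^{-1/2}\ll q^{1/2}$. Consider $P^{-1/2}\sum_p\alpha_pA^*(p^3)$. By \eqref{eq_weil} and \eqref{eq_bessel}, the terms with $c>q$ contribute $O(P^2q^{-3/2+\eps})$. Those with $c<q$ and $p\mid c$ contribute $O(q^\eps(C_1/q)^{1/2})$. Both quantities are negligible.

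For $p\nmid c$ we have
\[
S(p^3\bar q,1;c)=\frac1{\varphi(c)}\sum_{\psi\bmod c}\mathfrak g(\psi)^2\,\overline{\psi(p^3\bar q)},
\]
where the Gauss sums satisfy $|\mathfrak g(\psi)|^2\leq c$. Each character modulo $c$ has $O(q^\eps)$ cube roots. By Lemma~\ref{lem_mellin}, the terms with $c\sim C$ and $c<q$ therefore contribute
\[
\ll q^\eps\,\frac{\min(1,C_1/C)}{C\sqrt{qP}}\,\sup_{t\in\R}\ \sum_{c\sim C}\ \sum_{\psi\bmod c}\Bigl|\sum_p\alpha_pp^{it}\psi(p)\Bigr|.
\]
Replacing $\psi$ by the primitive character that induces it changes the inner sum by $O(q^\eps)$. A primitive character of conductor $d$ arises for at most $2C/d$ moduli $c$. By a dyadic splitting of $d$, Cauchy's inequality and \eqref{eq_ls}, the sum over $c$ and $\psi$ is $\ll q^\eps C(C^2+P)^{1/2}P^{1/2}$. The total contribution is thus
\[
\ll q^\eps\Bigl(\frac{C_1^2+P}q\Bigr)^{1/2}=q^\eps\Bigl(\frac{P^3}{q^2}+\frac Pq\Bigr)^{1/2}.
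\]
This is negligible for $3\nu<2/3$.\qed

\appendix

\section{Analytic and arithmetic tools}\label{sec_tools}

\subsection{On Kloosterman sums}

Let $S(m,n;c)=\sum^*_{x\bmod c}e((mx+n\bar x)/c)$. Weil's bound states that
\begin{equation}\label{eq_weil}
|S(n,1;c)|\leq\tau(c)c^{1/2}.
\end{equation}
For $q\nmid c$, the Chinese remainder theorem gives
\begin{equation}\label{eq_crt}
S(n,1;qc)=S(n\bar c^{\,2},1;q)\,S(n\bar q^{\,2},1;c).
\end{equation}
For $q\nmid n$, we have
\begin{equation}\label{eq_degenerate}
S(n,q;qc)=\begin{cases}-S(n\bar q,1;c)&\text{if }q\nmid c,\\0&\text{if }q\mid c.\end{cases}
\end{equation}
In the first case the factor modulo $q$ is a Ramanujan sum. In the second, the substitution $x\mapsto x+c$ multiplies the sum by $e(n/q)$.

\subsection{On Bessel functions}

For $x>0$,
\begin{equation}\label{eq_bessel}
J_{\kappa-1}(x)\ll\min(x,x^{-1/2}),\qquad xJ'_{\kappa-1}(x)\ll\min(x,x^{1/2}).
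\end{equation}
For integers $j\geq0$ we also use
\begin{equation}\label{eq_integral}
J_j(4\pi y)=\int_0^1e(jt-2y\sin2\pi t)\,dt,\qquad
J_{\kappa-1}(x)=\frac{x\bigl(J_{\kappa-2}(x)+J_\kappa(x)\bigr)}{2(\kappa-1)}.
\end{equation}

\begin{lemma}\label{lem_mellin}
Let $I$ be a fixed compact subset of $(0,\infty)$. For each $Z>0$ there is a function $h$ with $\|h\|_1\ll\min(1,Z)$ such that $J_{\kappa-1}(4\pi Zy)=\int_\R h(t)y^{it}\,dt$ for all $y\in I$.
\end{lemma}

\begin{proof}
Let $g(x)$ be $J_{\kappa-1}(4\pi Ze^x)$ multiplied by a fixed smooth cutoff equal to $1$ on $\log I$. By Cauchy's inequality and Plancherel's formula, $\|\widehat g\|_1^2\ll\|g\|_2\|g'\|_2$. This is $O(\min(1,Z)^2)$ by \eqref{eq_bessel}. Fourier inversion completes the proof.
\end{proof}

\subsection{The large sieve and Heath-Brown's identity}

If $(a_n)$ is supported on an interval of length $X\geq1$, then \cite[Chapter 7]{IK}
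\begin{equation}\label{eq_ls}
\sum_{d\leq Q}\Biggl(\ \sideset{}{^*}\sum_{b\bmod d}\Bigl|\sum_na_ne\Bigl(\frac{bn}d\Bigr)\Bigr|^2+\sideset{}{^*}\sum_{\psi\bmod d}\Bigl|\sum_na_n\psi(n)\Bigr|^2\Biggr)\ll(Q^2+X)\sum_n|a_n|^2.
\end{equation}
For $n\leq z^{10}$, Heath-Brown's identity (\cite{HB2}, \cite[Proposition 13.3]{IK}) states that
\begin{equation}\label{eq_hb}
\Lambda(n)=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\m_1,\dots,m_j\leq z}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\end{equation}

\end{document}
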